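# Permanent phase coherence and scarred eigenstates of the unstable π-mode in a cavity-coupled Bose-Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The π-mode of a Bose-Josephson junction (BJJ) coupled to a bosonic mode becomes unstable at a coupling $\gamma_u$. Numerical work has attributed the survival of its phase coherence to quantum scars. We prove that for many bosons this coherence is permanent in a size-independent interval above $\gamma_u$, for almost all parameters satisfying an explicit criterion. The largest loss of coherence over all times is asymptotically $\kappa(\gamma/\gamma_u-1)$, and we give the sharp constant $\kappa$. When the criterion fails, no such linear bound holds. The π state is built from exact eigenstates concentrated at the unstable point, and its long-time survival probability exceeds the ergodic value by a factor that diverges at threshold.

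*Introduction:* An isolated system obeying the eigenstate thermalization hypothesis (ETH) forgets its initial state. Quantum scars offer one way of retaining it. They were found as imprints of unstable orbits in billiards [1], and later invoked to explain revivals in Rydberg chains [2]. Collective models have a classical limit, so they allow these two notions to be compared.

Sinha and Sinha [3] studied a BJJ coupled to one bosonic mode by diagonalization at spin $S\le30$. They found eigenstates scarred by the unstable π-mode, and phase coherence that persisted over the simulated times. Related scars have since been found in Dicke, Bose-Hubbard and spinor models [4–7], and with cavity loss [8]. The corresponding unstable point has been treated analytically in the integrable rotating-wave model [9], and numerically once integrability is broken [10]. None of this determines the late-time behavior of a large non-integrable system. The instability amplifies quantum fluctuations to macroscopic size in a time of order $\log S$, and the state may afterwards tunnel through any classical barrier.

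Rigorous work supplies part of what is needed. Kolmogorov–Arnold–Moser (KAM) tori surround an equilibrium at a supercritical Hamiltonian Hopf bifurcation [11,12]. Shnirelman used such tori to separate approximate eigenstates [13]. Hassell reached exact eigenstates by varying a parameter [14], and Gomes and Hassell thereby obtained sequences of eigenfunctions with positive weight on KAM tori [15]. These results do not control a prescribed initial state for all times.

Here we obtain such control for the unstable π-mode. Phase coherence is the observable conjugate to the hopping $J$, and sums of the lowest energy levels are concave in $J$. For almost every $J$, this forces the coherence to reach its infinite-time average within a time polynomial in $S$. Since tunnelling through a KAM torus is slower than any such power, the infinite-time average can be bounded classically. The lemmas are proved in the Supplementary Material (SM).

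*Model.*— For $N=2S$ bosons the Hamiltonian is [3,16]

$$
\hat{\mathcal H}=-J\hat S_x+\frac{U}{2S}\hat S_z^2+\frac{\lambda\hat S_z}{2\sqrt{2S}}(\hat b+\hat b^\dagger)+\omega_0\hat b^\dagger\hat b. \tag{1}
$$

We set $J=1$ and $\gamma=\lambda^2/\omega_0$, with $0\le U<1$ and $\lambda,\omega_0>0$. The bosonic mode is not truncated. The case $U=0$ is the Dicke model.

The initial state is $|\pi\rangle=|S_x=-S\rangle\otimes|0\rangle$, and $\psi(t)=e^{-i\hat{\mathcal H}t}|\pi\rangle$. We measure the loss of coherence by the *depletion* $\hat d=1+\hat S_x/S$, which is twice the fraction of bosons outside the antisymmetric orbital. The *peak depletion* is

$$
d_*=\inf\Big\{v:\ \lim_{S\to\infty}\ \sup_{t\in\mathbb R}\ \mathrm{Prob}_{\psi(t)}(\hat d>v)=0\Big\}. \tag{2}
$$

The supremum over time is taken before the limit of large $S$.

*Semiclassical analysis.*— For a unit spin $\vec s$ with $z=s_z$, the classical energy density is

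$$
H=-s_x+\tfrac U2z^2+\tfrac\lambda2zq+\tfrac{\omega_0}2(q^2+p^2).
$$

The π point $s_x=-1$, $q=p=0$ lies on the shell $\Sigma=\{H=1\}$. We write $d=1+s_x$, and $\Phi_t$ for the flow.

For every other spin direction, the minimum of $H$ over $q,p$ is below 1. Integrating over the oscillator then gives equal microcanonical weight to all directions. Thermalization on $\Sigma$ would therefore mean $\langle d\rangle=1$, with no coherence left.

Define

$$
\Delta=\omega_0^2+U-1,\qquad \Omega^2=\tfrac12(\omega_0^2+1-U),\qquad \beta=\frac{(\Delta-2U)(3+\Omega^2)}{16\Delta},
$$

and assume $\Delta\ne0$. The π-mode becomes unstable at $\gamma_u=\Delta^2/\omega_0^2$ [3,16]. Put $\gamma=\gamma_u(1+\varepsilon)$ with $\varepsilon>0$. In rescaled canonical coordinates $X,Y\in\mathbb R^2$ near the π point (SM I),

$$
\frac{H-1}{\varepsilon^{3/2}}=\Omega L+\sigma\sqrt\varepsilon\,k+O(\varepsilon),\qquad
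k=\frac{|Y|^2}2-\frac{|\Delta|}8A^2(1-\beta A^2), \tag{3}
$$

$$
d=\tfrac12\varepsilon A^2(\cos^2\theta+\Omega^2\sin^2\theta)+O(\varepsilon^{3/2}). \tag{4}
$$

Here $L=X_1Y_2-X_2Y_1$ and $\sigma=\operatorname{sign}\Delta$. The amplitude $A$ is a fixed multiple of $|X|$, and $\theta$ is the polar angle of $X$. The remainders are uniform on bounded sets.

The motion is a fast rotation combined with slow motion in a radial potential. That potential confines exactly when $\beta>0$, that is, when

$$
|\omega_0^2-1|>U. \tag{5}
$$

Condition (5) holds whenever $\gamma_u$ exceeds the ground-state transition $\gamma_c=4(1+U)$. Indeed, it is automatic for $\Delta<0$. For $\Delta>0$, the inequalities $\Delta^2>4\omega_0^2>4\Delta$ give $\Delta>2U$.

Under (5), the orbits of $k$ that leave the origin turn back at $A^2=1/\beta$. By (4), their largest depletion is $\kappa\varepsilon$ to leading order, where

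$$
\boxed{\ \kappa=\frac{8\,\Delta\,\max(1,\Omega^2)}{(\Delta-2U)(3+\Omega^2)}\ } \tag{6}
$$

The next two lemmas assume (5) and concern the exact classical flow.

**Lemma 1.** *There are values $k_j\neq0$ of both signs, arbitrarily close to zero, with the following property. For small $\varepsilon$, the shell contains an analytic invariant torus $\mathcal T_j$ with Diophantine linear flow. It divides $\Sigma$ into two invariant open parts. The inside lies in $\{k<k_j+|k_j|/2\}$, and the outside does not meet $\{k\le k_j-|k_j|/2\}$.*

**Lemma 2.** *Let $\langle d\rangle_\tau=\tau^{-1}\int_0^\tau d\circ\Phi_t\,dt$.*

*(i) Given $k_0>0$ as in Lemma 1, there is $c_0>0$ such that, for all small $\varepsilon$ and some $\tau$, $\langle d\rangle_\tau\ge c_0\varepsilon$ on and outside $\mathcal T_0$.*

*(ii) Given $c>0$, let $k_-<0<k_+$ be close enough to zero. Then, for all small $\varepsilon$ and some $\tau$, $\langle d\rangle_\tau\le c\varepsilon$ on the closed layer between $\mathcal T_-$ and $\mathcal T_+$.*

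*Dephasing and tunnelling:* Call $(U,\lambda,\omega_0)$ *non-resonant* if there is an exponent $K$ with the following property for all large $S$. Any two orthonormal eigenvectors, with energies at most $2S$ and differing by at most $S^{-K}$, satisfy $|\langle\psi|\hat S_x|\psi'\rangle|<S^{-2}$.

Fix an eigenbasis $\psi_n$ with energies $E_n$. Let $\bar d$ be the diagonal part of $\hat d$ in this basis, and let $\hat d_T=T^{-1}\int_0^T\hat d(t)\,dt$.

**Lemma 3.** *On each ray $\{(U,\lambda,\omega_0)/J:J>0\}$, the resonant parameters have Hausdorff dimension zero. Hence almost all parameters are non-resonant, also within the plane $U=0$. For these, $\|\hat d_T-\bar d\|=O(1/S)$ on the states of energy at most $2S$, whenever $T\ge S^{K+4}$.*

Let $\Pi$ be the spectral projector on a window around the energy $S$, with ends at distances between $\sqrt S$ and $2\sqrt S$ from it. We choose the ends at least $S^{-2}$ from the spectrum, which is possible because only $O(S^2)$ levels lie below $2S$. Since

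$$
\|(\hat{\mathcal H}-S)|\pi\rangle\|\le(\sqrt3\,U+\lambda)/4, \tag{7}
$$

we have $\|(1-\Pi)|\pi\rangle\|\to0$. In the rest of the main text, operators and $|\pi\rangle$ are projected on the range of $\Pi$.

A *limit measure* of a bounded sequence of states is a weak limit of its Husimi distributions along a subsequence $S\to\infty$. It is carried by $\Sigma$. By Egorov's theorem, evolution for a fixed time $t$ transports it by $\Phi_t$ [17]. The following lemma is an operator form of the idea in [13].

**Lemma 4.** *For each torus $\mathcal T_j$ and each $M$, there are uniformly bounded self-adjoint operators $P_j$ such that:*

*(i) $\|[\hat{\mathcal H},P_j]\|=O(S^{-M})$ and $\|[\hat d,P_j]\|\to0$.*

*(ii) For bounded sequences $u_S$, limit measures of $P_ju_S$ vanish on the outside of $\mathcal T_j$, and those of $(1-P_j)u_S$ vanish on the inside.*

*(iii) Up to $o(1)$, $P_j|\pi\rangle$ equals $|\pi\rangle$ if $k_j>0$, and zero if $k_j<0$.*

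*Scars of the unstable π-mode:* Let $\bar F$ be the infinite-time average of $|\langle\pi|\psi(t)\rangle|^2$.

**Theorem.** *Fix $U,\omega_0$ satisfying (5), and $\eta>0$. There is $\varepsilon_0>0$, independent of $S$, such that the following hold for all non-resonant couplings with $0<\varepsilon<\varepsilon_0$.*

*(a) Permanent coherence:*

$$(\kappa-\eta)\,\varepsilon\le d_*\le(\kappa+\eta)\,\varepsilon .$$

*(b) Scarred eigenstates: up to a vector of norm $o(1)$, $|\pi\rangle$ is a superposition of exact eigenstates with*

$$\langle\psi_n|\hat d|\psi_n\rangle\le\eta\varepsilon,\qquad S_{en}(\psi_n)\le1+\log(1+\eta\varepsilon S),$$

*where $S_{en}$ is the spin-boson entanglement entropy.*

*(c) Degree of scarring: for large $S$, both $\bar F$ and $\max_n|\langle\pi|\psi_n\rangle|^2$ are at least $c\,\varepsilon^{-3/2}/S$, with $c=c(U,\omega_0)>0$.*

*If instead (5) fails, then $d_*/\varepsilon\to\infty$ as $\varepsilon\downarrow0$, with no exceptional couplings.*

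The eigenstates in (b) violate ETH, which predicts $\langle\hat d\rangle=1$. Since $\eta$ can be taken much smaller than $\kappa$, they concentrate at the unstable point on a scale finer than the orbits leaving it. Their entropy lies below $\log(2S+1)$ by at least $\log(1/\eta\varepsilon)-O(1)$. For comparison with (c), the mean level density is $2S/\omega_0$. A state spread evenly over a window of fixed width thus has overlaps of order $1/S$, with no divergence at threshold.

*Proof.* Choose $0<k_0<1/2$ so small that, by (3) and (4), $d\le(\kappa+\eta/2)\varepsilon$ on and inside $\mathcal T_0$ for small $\varepsilon$. Set $v=\min(\eta,c_0/2)\,\varepsilon$. By Lemma 2(ii), choose $\mathcal T_\pm$ so that $\langle d\rangle_\tau\le v/2$ on the layer between them. On and outside $\mathcal T_0$ we have $\langle d\rangle_{\tau'}\ge2v$ for some $\tau'$.

Now fix $\varepsilon$ and let $S\to\infty$. Take $M=K+5$ in Lemma 4, and put

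$$P_{\rm in}=P_+-P_-,\qquad P_{\rm out}=1-P_0 .$$

We claim the operator inequalities

$$
P_{\rm in}(\hat d_\tau-v/2)P_{\rm in}\le o(1),\qquad
P_{\rm out}(2v-\hat d_{\tau'})P_{\rm out}\le o(1). \tag{8}
$$

If the first failed, there would be unit vectors $u_S$ such that a limit measure $\mu$ of $P_{\rm in}u_S$ satisfies $\int(\langle d\rangle_\tau-v/2)\,d\mu>0$. But $\mu$ is carried by the closed layer, where the integrand is nonpositive. The second inequality follows in the same way.

Average (8) over Heisenberg times $0\le t\le T=S^{K+4}$. Each $P$ changes by $O(TS^{-M})=o(1)$. By Lemma 3, the averages of $\hat d_\tau$ and $\hat d_{\tau'}$ both equal $\bar d+o(1)$. Hence (8) holds with $\bar d$ in place of these operators.

Averaging $[\hat d,P]$ likewise gives $\|[\bar d,P]\|\to0$. By polynomial approximation, $\|[f(\bar d),P]\|\to0$ for every continuous $f$.

Let $Q$ project on the eigenstates with $\langle\psi_n|\hat d|\psi_n\rangle\le v$. Take $f=0$ on $[0,3v/4]$ and $f=1$ on $[v,2]$, and write $f$ for $f(\bar d)$. Then

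$$
\tfrac v4P_{\rm in}f^2P_{\rm in}\le P_{\rm in}f(\bar d-v/2)fP_{\rm in}
=fP_{\rm in}(\bar d-v/2)P_{\rm in}f+o(1)\le o(1).
$$

Apply the same argument to the second inequality, with a function equal to 1 on $[0,v]$ and 0 on $[3v/2,2]$. Together these give

$$
\|(1-Q)P_{\rm in}\|\to0,\qquad \|P_{\rm out}Q\|\to0. \tag{9}
$$

By Lemma 4(iii), $P_{\rm in}|\pi\rangle=|\pi\rangle+o(1)$. Thus $Q|\pi\rangle=|\pi\rangle+o(1)$, which is the first claim of (b). In each selected eigenstate, the mean of the excitation number $\hat S_x+S$ is at most $vS$. A state of one mode with mean occupation $\bar n$ has entropy at most $1+\log(1+\bar n)$, which gives the second claim.

The projector $Q$ commutes with $\hat{\mathcal H}$ *exactly*. Therefore

$$
\sup_{t\in\mathbb R}\|P_{\rm out}\psi(t)\|\le\|P_{\rm out}Q\|+\|P_{\rm out}\|\,\|(1-Q)|\pi\rangle\|\to0 .
$$

For any sequence of times $t_S$, every limit measure of $\psi(t_S)$ is then carried on or inside $\mathcal T_0$. This proves the upper bound in (a).

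Part (c) is proved in SM V. The lower bound in (a) and the last assertion are proved in SM VI. ∎

For resonant couplings, Lemma 4 alone still gives the upper bound in (a) on $|t|\le S^m$, for every fixed $m$.

*Conclusion.*— Just above its instability, the π-mode retains its phase coherence for all times, with a peak loss given by (6). KAM tori confine the state, slow passage near the unstable point produces the scarred eigenstates, and Lemma 3 rules out eventual escape by tunnelling.

For $U=0.5$, the two frequencies compared in [3] fall on opposite sides of (5). At $\omega_0=3$ it holds, with $\kappa\simeq5.56$, while at $\omega_0=1$ it fails.

We have not estimated $\varepsilon_0$ or the rate of convergence in $S$. In particular, we make no claim about the coupling $\gamma=1.8\gamma_c$ simulated in [3], or about scars lying in a fully ergodic shell.

---

# SUPPLEMENTARY MATERIAL

## I. Normal form at the instability

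Use canonical Holstein–Primakoff coordinates $(\xi,\zeta)$, with $\rho^2=\xi^2+\zeta^2$, $d=\rho^2/2$ and $z=\xi\sqrt{1-\rho^2/4}$. For $Z=(\xi,\zeta,q,p)$,

$$
H-1=-\tfrac12\big[\zeta^2+(1-U)\xi^2\big]+\tfrac\lambda2q\xi+\tfrac{\omega_0}2(q^2+p^2)
-\tfrac U8\xi^2\rho^2-\tfrac\lambda{16}q\xi\rho^2+O(|Z|^6).
$$

The linearized equations are

$$
\ddot\xi=-(1-U)\xi+\tfrac\lambda2q,\qquad \ddot q=-\omega_0^2q-\tfrac{\omega_0\lambda}2\xi .
$$

Their frequencies satisfy $w^2=\Omega^2\pm\frac i2|\Delta|\sqrt\varepsilon$, so the growth rate is $\Lambda\simeq|\Delta|\sqrt\varepsilon/4\Omega$.

At $\varepsilon=0$, the double eigenvalue $i\Omega$ has only one eigenvector. The corresponding real plane is

$$
\xi=a\cos\theta,\qquad \zeta=\Omega a\sin\theta,\qquad \lambda_uq=-\Delta\xi,\qquad \dot\theta=\Omega, \tag{S1}
$$

where $\lambda_u^2=\omega_0\gamma_u$. The linear normal form for this case [18] gives canonical coordinates $x,y\in\mathbb R^2$ in which the quadratic Hamiltonian is

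$$\Omega(x_1y_2-x_2y_1)+\sigma|y|^2/2,\qquad \sigma=\pm1 .$$

The plane (S1) is $y=0$, and $a$ is a fixed multiple of $|x|$.

Put $x=\sqrt\varepsilon X$, $y=\varepsilon Y$ and $a=\sqrt\varepsilon A$. The symplectic form scales by $\varepsilon^{3/2}$, so $(H-1)/\varepsilon^{3/2}$ generates the same flow. At order $\sqrt\varepsilon$, the quartic terms and the change $\lambda-\lambda_u=\lambda_u\varepsilon/2+O(\varepsilon^2)$ enter only through their values at $y=0$. By (S1), these unscaled values are

$$
-\frac{\varepsilon\Delta}4\xi^2+\frac{\Delta-2U}{16}\xi^2\rho^2 .
$$

One averaging step along the periodic flow of $L$ replaces them by their means over $\theta$. This step is an analytic canonical map that fixes the origin and is $O(\sqrt\varepsilon)$-close to the identity. The means of $\xi^2$ and $\xi^2\rho^2$ are $a^2/2$ and $(3+\Omega^2)a^4/8$. The coefficient of $\sqrt\varepsilon$ in the scaled Hamiltonian is therefore

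$$
\sigma\frac{|Y|^2}2-\frac\Delta8A^2(1-\beta A^2).
$$

If $\sigma=-\operatorname{sign}\Delta$, its quadratic part would be definite and would commute with $L$. The growth rate would then be $O(\varepsilon)$, contradicting the value of $\Lambda$. Hence $\sigma=\operatorname{sign}\Delta$, which proves (3). Equation (4) follows from (S1). Finally, $\Delta(\Delta-2U)=(\omega_0^2-1)^2-U^2$ gives (5).

## II. Invariant tori and classical averages

**Proof of Lemma 1.** The argument follows the approach of [11,12], using Moser's small twist theorem [19]. That theorem concerns real-analytic maps

$$(\vartheta,r)\mapsto(\vartheta+\nu r+f,\ r+g),\qquad 0<\nu\le1,$$

of a fixed annulus, under which every encircling curve meets its image. Suppose $(|f|+|g|)/\nu$ is small enough on a fixed complex neighborhood, with a threshold independent of $\nu$. Then there is an analytic invariant curve close to a circle, on which the map is conjugate to a Diophantine rotation.

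For $\beta>0$, the function $k$ has compact sublevel sets. For small $k_j\ne0$, the set $\{L=0,k=k_j\}$ is a regular torus. Near it, take analytic action-angle variables $(L,I,\vartheta_1,\vartheta_2)$.

At $L=0$, the radial period $2\pi/\partial_Ik$ is analytic on each side of $k=0$ and diverges as $k\to0$. It is thus nonconstant, and $\partial_I^2k\neq0$ apart from isolated values of $k$. Choose $k_j$ away from those values.

On $\Sigma$, Eq. (3) determines $L=O(\sqrt\varepsilon)$ as a function of the other variables. The return map to $\vartheta_1=0$ is

$$
\vartheta_2\mapsto\vartheta_2+\frac{2\pi\sigma}\Omega\sqrt\varepsilon\,\partial_Ik(0,I)+O(\varepsilon),\qquad I\mapsto I+O(\varepsilon).
$$

It is exact symplectic, so it has the intersection property. The theorem applies with $r\propto\partial_Ik$ and $\nu\propto\sqrt\varepsilon$, on a thin annulus around $k=k_j$.

The invariant curve sweeps out a torus. Because the rotation is Diophantine, a change of section makes the return time constant, so the flow on the torus is linear. The torus is a graph over $(\vartheta_1,\vartheta_2)$ in a collar $|k-k_j|<|k_j|/2$ of $\Sigma$. It therefore separates the points with smaller $k$ from the rest of $\Sigma$. Trajectories cannot cross it. ∎

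**Proof of Lemma 2(ii).** The set $\{L=k=0\}$ consists of the origin and homoclinic orbits of $k$. On each orbit, $\int A^2ds$ is bounded by one constant $C$, where $s=\sqrt\varepsilon\,t$ is the slow time. By compactness, for each $s_0$ the mean of $A^2$ over $[0,s_0]$ is at most $2C/s_0$ on a neighborhood of this set.

That neighborhood contains the layer when $|k_\pm|$ and $\varepsilon$ are small. In the frame rotating with $L$, the true flow differs from that of $\sigma k$ by $O(\sqrt\varepsilon)$ for $s\le s_0$. Choose $s_0$ large, put $\tau=s_0/\sqrt\varepsilon$, and use (4). ∎

**Proof of Lemma 2(i).** On $\Sigma$, the energy equation and $z^2\le2d$ give $q^2+p^2\le Cd$. Thus $d\ge c|Z|^2$ near the π point, and $d$ is bounded below away from it. Here we take $|Z|^2=|x|^2+|y|^2$.

The orbits in question avoid a ball of some fixed radius $r$ in the scaled coordinates. For $\delta\le\min(1,r/2)$, they therefore satisfy $|y|\ge r\varepsilon/2$ whenever $|Z|\le\delta\sqrt\varepsilon$.

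In that region, apart from a common rotation of $x$ and $y$,

$$\dot x=\sigma y+O(\delta\varepsilon^{3/2}),\qquad \dot y=O(\delta\varepsilon^{3/2}).$$

It follows that

$$
\frac d{dt}\frac{\sigma\,x\cdot y}{|y|^2}=1+O(\delta^2/r^2),\qquad
\frac d{dt}|Z|^2=O(|x||y|+\delta^2\varepsilon^2).
$$

Fix $\delta\ll r$, and let $\chi$ be a smooth cutoff equal to 1 on $[0,1/4]$ and 0 on $[1,\infty)$. Set

$$
B=\chi\!\left(\frac{|Z|^2}{\delta^2\varepsilon}\right)\frac{\sigma\,x\cdot y}{|y|^2}.
$$

Along these orbits $B$ is bounded. The two estimates give $\dot B\ge1/2$ for $|Z|\le\delta\sqrt\varepsilon/2$, and $\dot B\ge-C_1$ everywhere, with $C_1$ independent of $\varepsilon$.

Let $\alpha$ be the fraction of $[0,\tau]$ spent in $|Z|>\delta\sqrt\varepsilon/2$. For large $\tau$,

$$\tfrac12(1-\alpha)-C_1\alpha\le2\sup|B|/\tau\le\tfrac14 .$$

Hence $\alpha\ge1/(2+4C_1)$. During this fraction of the time, $d\ge c\delta^2\varepsilon/4$. ∎

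## III. Polynomial dephasing time

**Proof of Lemma 3.** Fix $(U,\lambda,\omega_0)$ and restore $J\in[1/2,2]$. Countably many such segments cover a ray. Since $\hat{\mathcal H}(J)\ge\omega_0\hat b^\dagger\hat b/2-CS$, at most $CS^2$ levels lie below $4S$.

Let $W_m(J)$ be the sum of the lowest $m$ levels. By Ky Fan's principle, it is the minimum trace of $\hat{\mathcal H}(J)$ over $m$-dimensional subspaces. Thus $W_m$ is concave, with slope at most $mS$ in modulus.

Suppose the non-resonance condition with exponent $K$ fails for $\hat{\mathcal H}(J)/J$ at spin $S$. Then some ordered eigenbasis has indices $m<n\le CS^2$ with

$$
g=E_n-E_m\le2S^{-K},\qquad x=\langle\psi_m|\hat S_x|\psi_n\rangle\ge S^{-2},
$$

after a choice of phase. Put $s=2S^{2-K}$. At the hoppings $J\pm s$, use the trial subspaces spanned by $\psi_1,\dots,\psi_{m-1}$ and $(\psi_m\pm\psi_n)/\sqrt2$. When the two variational bounds are added, the diagonal elements of $\hat S_x$ cancel:

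$$
2W_m(J)-W_m(J+s)-W_m(J-s)\ge2sx-g\ge sS^{-2}.
$$

The slope of $W_m$ therefore drops by at least $S^{-2}$ on $(J-s,J+s)$. Its total drop is $O(S^3)$, so for each $m$ there are at most $O(S^5)$ disjoint intervals of this kind. Summing over $m$, the failing values of $J$ are covered by $O(S^7)$ intervals of length $4s$.

A resonant $J$ fails at infinitely many $S$, for every $K$. The series $\sum_SS^{7+\alpha(2-K)}$ converges for $\alpha>8/(K-2)$. The resonant set thus has dimension at most $8/(K-2)$ for every $K>2$, and so has dimension zero. It is a Borel set, and Fubini's theorem gives the statements about measure.

Now take non-resonant parameters and $T\ge S^{K+4}$. An off-diagonal element of $\hat d_T$ is at most $S^{-3}$ in modulus if the level gap is at most $S^{-K}$. Otherwise, time averaging bounds it by $4S^K/T\le4S^{-4}$. The matrix has dimension $O(S^2)$, so its off-diagonal part has norm $O(1/S)$. ∎

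## IV. Quantum barriers

Put $h=1/S$. The Holstein–Primakoff map embeds the Hilbert space in $L^2(\mathbb R^2)$ and sends $|\pi\rangle$ to the standard Gaussian. Near $Z=0$, the operator $h\hat{\mathcal H}$ is pseudodifferential, with an even Weyl symbol $H+hH_1+O(h^2)$. Operators $\mathrm{Op}(a)$ with symbols supported there preserve the physical subspace up to $O(h^\infty)$.

We use the calculus of the class $S_{1/4}$, defined by $|\partial^\alpha a|\le C_\alpha h^{-|\alpha|/4}$. Conjugation by Fourier integral operators preserves this class [17].

We also use the quantum Birkhoff normal form [20]. Near an analytic Lagrangian torus with Diophantine linear flow of frequency $w$, and for any $M'$, there are canonical coordinates $(\vartheta,I)$ in which the torus is $I=0$. A microlocally unitary Fourier integral operator conjugates $h\hat{\mathcal H}$ there to an operator on Floquet-periodic functions of $\vartheta$, with symbol

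$$
G(I;h)+O\big((|I|+h)^{M'}\big),\qquad G(I;0)=1+w\cdot I+O(|I|^2). \tag{S2}
$$

Our tori are Lagrangian, being invariant surfaces within an energy shell.

**Proof of Lemma 4.** Since $w_2\ne0$, the functions $I_1$ and $H-1$ are coordinates transverse to the torus. Choose the sign of $I_1$ to be negative on the inside.

Let $\chi$ be a smooth step from 1 on $(-\infty,-1]$ to 0 on $[1,\infty)$. The Fourier multiplier $\chi(I_1/h^{1/4})$ commutes exactly with the first term of (S2). The symbol of its commutator with the remainder is $O(h^\infty)$ for $|I_1|\ge2h^{1/4}$. Where $|I|\le Ch^{1/4}$, that symbol is of order $h^{M'/4}$ in $S_{1/4}$.

Transport this multiplier back. For $|I_1|\ge2h^{1/4}$, its symbol equals 1 or 0 up to $O(h^\infty)$. Extend it by those constants along the inside and the outside of the torus, on a thin fixed neighborhood of $\Sigma$. Cut it off away from $\Sigma$ and take the real part.

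This gives a self-adjoint operator $P$ with a compactly supported symbol in $S_{1/4}$. The symbol is locally constant near $\Sigma\setminus\mathcal T_j$, up to $O(h^\infty)$, with value 1 inside and 0 outside. Moreover,

$$
[h\hat{\mathcal H},P]=\mathrm{Op}(b)+O(h^{M'/4}),
$$

where $b\in S_{1/4}$ vanishes for $|H-1|\le h^{1/4}$.

Any such $b$ satisfies $\mathrm{Op}(b)\Pi=O(h^\infty)$. To see this, write

$$
\mathrm{Op}(b)=\mathrm{Op}\!\left(\frac b{H-1}\right)(h\hat{\mathcal H}-1)+\mathrm{Op}(b')+O(h^\infty).
$$

Here $b/(H-1)\in h^{-1/4}S_{1/4}$ and $b'\in h^{1/2}S_{1/4}$, both supported in the support of $b$. The operator $h\hat{\mathcal H}-1$ preserves the range of $\Pi$ and has norm at most $2h^{1/2}$ there. Each iteration therefore gains a factor $h^{1/4}$.

Thus $\|[\hat{\mathcal H},P]\Pi\|$ is smaller than any prescribed power of $h$ once $M'$ is large. The ends of the window are at least $S^{-2}$ from the spectrum, so each of its $O(S^2)$ eigenstates satisfies

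$$\|(1-\Pi)P\psi_n\|\le S^2\|[\hat{\mathcal H},P]\psi_n\| .$$

Hence $\|[P,\Pi]\|\to0$ for large $M'$. Set $P_j=\Pi P\Pi$. Since $[\hat d,P]=O(h^{3/4})$, property (i) follows. Properties (ii) and (iii) follow from the local values of the symbol, because the π point has $k=0$. ∎

## V. Degree of scarring

By (7), there is $R$, independent of $S$ and of small $\varepsilon$, such that $|\pi\rangle$ has weight at least $3/4$ in the window $|E_n-S|\le R$. Let $\mathcal N$ be the number of eigenstates in this window selected by $Q$. For large $S$ they carry weight at least $1/2$, so

$$
\max_n|\langle\pi|\psi_n\rangle|^2\ge\frac1{2\mathcal N},\qquad
\bar F\ge\sum_n|\langle\pi|\psi_n\rangle|^4\ge\frac1{4\mathcal N}.
$$

It remains to show that $\mathcal N\le C\varepsilon^{3/2}S$. We use a trace estimate at a critical energy, of the kind studied in [21].

Let $\varphi$ be a fixed real cutoff in the scaled variables, equal to 1 near $\{k\le1\}$. By (9), $\|\mathrm{Op}(\varphi)\psi_n\|\to1$ uniformly over the selected states. Choose a Schwartz function $f\ge0$, with $f\ge1$ on $[-R,R]$ and Fourier transform $\tilde f$ supported in a small interval independent of $\varepsilon$. Then

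$$
\mathcal N\le(1+o(1))\,\mathrm{Tr}\big[\mathrm{Op}(\varphi)^2f(\hat{\mathcal H}-S)\big].
$$

For small $t$, the WKB form of the propagator [17] gives

$$
\mathrm{Tr}\big[\mathrm{Op}(\varphi)^2e^{it(\hat{\mathcal H}-S)}\big]
=(2\pi h)^{-2}\!\int e^{itG_t(Z)/h}a(t,Z;h)\,dZ+O(h^\infty).
$$

Here $G_t=H-1+O(t)$ together with its derivatives, and $a(0,Z;0)=\varphi^2$. The only nearby critical point of $G_t$ is nondegenerate, so stationary phase bounds the integral by $C_\varepsilon(1+|t|/h)^{-2}$. Substituting $t=hs$ and using dominated convergence, we obtain

$$
\lim_{h\to0}h\,\mathrm{Tr}\big[\mathrm{Op}(\varphi)^2f(\hat{\mathcal H}-S)\big]
=\frac{\tilde f(0)}{(2\pi)^3}\int ds\int e^{is(H-1)}\varphi^2\,dZ .
$$

Now pass to the scaled variables. The volume element contributes $\varepsilon^3$, and rescaling $s$ contributes $\varepsilon^{-3/2}$. The new phase converges with all derivatives to $\Omega L$, whose only critical point is nondegenerate. The remaining double integral is therefore bounded uniformly in $\varepsilon$. This proves (c). ∎

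## VI. Growth along the unstable manifold

This section needs neither (5) nor non-resonance.

**The quantum state populates the unstable manifold.** Fix $\varepsilon>0$. Choose a Euclidean norm $|Z|^2=|Z_u|^2+|Z_s|^2$ in which the linear flow expands $|Z_u|$ and contracts $|Z_s|$ at the exact rate $\Lambda$. Since $H$ is even, $n=|Z|^2$ satisfies $\dot n\le2\Lambda(n+Cn^2)$ near zero.

Take a cutoff $0\le\chi\le1$ of small support, equal to 1 near zero. Define $f(n)$ by

$$f'/f=\chi(n)/(n+Cn^2),\qquad f(0)=0,\qquad f'(0)=1 .$$

Then $f$ is smooth, comparable to $|Z|^2$ near zero, and a positive constant away from zero. With $u=\chi(n)|Z_u|^2$, we have everywhere

$$
\dot f\le2\Lambda f,\qquad \dot u\ge2\Lambda u-Cf^2 .
$$

Let $m_1,m_2,m_u$ be the expectations of $\mathrm{Op}(f),\mathrm{Op}(f^2),\mathrm{Op}(u)$ in $\psi(t)$. For each of these symbols $a$, the Heisenberg derivative has symbol $\dot a+h\{a,H_1\}+O(h^2)$. Evenness of $H_1$ gives $|\{a,H_1\}|\le Cf$.

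The Fefferman–Phong inequality [22] states that $\mathrm{Op}(a)\ge-Ch^2$ for nonnegative symbols with bounded derivatives. It yields

$$
\begin{aligned}
\dot m_1&\le(2\Lambda+Ch)m_1+Ch^2,\\
\dot m_2&\le4\Lambda m_2+Chm_1+Ch^2,\\
\dot m_u&\ge2\Lambda m_u-Cm_2-Chm_1-Ch^2 .
\end{aligned}
$$

Initially $m_1=O(h)$, $m_2=O(h^2)$ and $m_u\ge ch$. As long as $\ell=he^{2\Lambda t}\le1$, successive integration gives

$$
m_1\le C\ell,\qquad m_2\le C\ell^2,\qquad m_u\ge c\ell-C\ell^2 .
$$

Choose $t_S$ so that $\ell$ is a small fixed constant, and let $\mu$ be a limit measure of $\psi(t_S)$. The last bound shows that $\mu$ has positive mass away from the π point.

The first bound and Egorov's theorem give $\int f\circ\Phi_{-t}\,d\mu\le Ce^{-2\Lambda t}$ for $t\ge0$. Hence $\int_0^\infty f\circ\Phi_{-t}\,dt$ is finite $\mu$-almost everywhere. By uniform continuity, $\mu$-almost every orbit tends to the π point in the past. Thus $\mu$ is carried by the unstable manifold.

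Suppose every nonconstant orbit in that manifold enters $\{d>v\}$. Countably many open sets $\Phi_{-t}\{d>v\}$ then cover those orbits, and one of them has positive $\mu$-mass. By Egorov's theorem, $\mathrm{Prob}_{\psi(t_S+t)}(\hat d>v)$ does not tend to zero for that $t$. Therefore $d_*\ge v$.

**Extent of the unstable orbits.** In a scaled ball of small fixed radius $r$, Eq. (3) gives

$$
\frac d{dt}(\sigma X\cdot Y)\ge c\sqrt\varepsilon\,(|X|^2+|Y|^2).
$$

Here we use that the remainder in (3) vanishes to second order at the origin. Every nonconstant orbit of the unstable manifold therefore leaves the ball with $\sigma X\cdot Y>0$. At the exit point, $L=O(\sqrt\varepsilon)$ and $|k|=O(r^2)$.

Consider the compact set

$$\{|X|^2+|Y|^2=r^2,\ L=0,\ \sigma X\cdot Y\ge0\}.$$

Starting from it, the flow of $\sigma k$ moves radially outwards. For $\beta>0$, it reaches a turning point with $A^2=1/\beta+O(r^2)$. For $\beta\le0$, the potential decreases for all $A>0$, so $A$ exceeds any prescribed value.

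By compactness, each such amplitude is reached within a bounded slow time. Over that time, the true flow in the rotating frame differs by $O(\sqrt\varepsilon)$. During one fast rotation, $A$ changes by only $O(\sqrt\varepsilon)$ while $\theta$ takes every value. By (4), the depletion then reaches

$$\tfrac12\max(1,\Omega^2)A^2\varepsilon\,(1+o(1)).$$

For $\beta>0$, taking $r$ and then $\varepsilon$ small gives $d_*\ge(\kappa-\eta)\varepsilon$. For $\beta\le0$, it gives $d_*/\varepsilon\to\infty$. This completes the proof of the Theorem. ∎
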